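\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Wel}{W_{\mathrm{el}}}
\newcommand{\Wch}{W_{\mathrm{ch}}}
\newcommand{\Om}{\overline\Omega}
\newcommand{\uw}{\underline w}
\allowdisplaybreaks

\title{Uniqueness and non-uniqueness of weak solutions for Cahn-Hilliard systems coupled with elasticity and damage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heinemann and Kraus coupled the Cahn-Larch\'e system with a unidirectional, rate-dependent damage process and constructed weak solutions, which are defined by a one-sided variational inequality and an energy inequality. Whether these solutions are determined by their data has remained open. For linear elasticity with damage-dependent stiffness, we show that the answer depends on the geometry. In a smooth two- or three-dimensional body whose clamped and free boundary parts do not meet, weak solutions are unique for all times and for all initial data of finite energy, and they depend H\"older continuously on the data. In a twisted ring with a sharp notch, an isotropic material with a standard smooth degradation function admits a continuum of weak solutions with the same data. The uniqueness proof rests on a comparison principle for the doubly nonlinear damage inclusion which uses only the two inequalities of the weak formulation.
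\end{abstract}

\noindent{\it AMS Subject classifications:} 35A02, 35B51, 35K85, 35K92, 74A45, 82C26.\\[1mm]
{\it Keywords:} Cahn-Hilliard systems, damage, doubly nonlinear differential inclusions, weak solution, uniqueness, comparison principle, non-uniqueness.

\section{Introduction}

Alloys in solder joints demix and coarsen during service. The lattice misfit between the phases produces stresses, and these stresses create micro-cracks. A model of this process is meant to predict when and where the material fails. It can do so only if the evolution is determined by the initial state and the load.

Phase separation in an elastic body is described by the Cahn-Larch\'e system. Its weak solutions are unique if the stiffness is constant \cite{Gar03}. Gradient models for damage go back to \cite{FN96}. The two effects were coupled by Heinemann and Kraus \cite{HK11}. The damage variable $z$ in their model obeys
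\begin{equation}\label{flow}
0\in\beta\partial_tz-\Delta_pz+f+\partial I_{[0,\infty)}(z)+\partial I_{(-\infty,0]}(\partial_tz),
\end{equation}
where $p$ exceeds the space dimension and the driving force $f$ is quadratic in the strain. They replaced \eqref{flow} by a one-sided variational inequality together with an energy inequality and proved global existence. This notion of solution was then used for quadratic gradient energies \cite{HK13}, complete damage \cite{HK15}, thermoviscoelasticity \cite{HKRR17} and vanishing-viscosity limits \cite{KRZ15}; see also \cite{KRZ19}.

These works establish existence only. Uniqueness, even in the isothermal case, is listed as an open problem in \cite{HKRR17}. The available results for irreversible evolutions concern a \emph{linear} gradient operator. Uniqueness is shown in \cite{KRZ13} under additional integrability of the strain, and weak-strong uniqueness for a viscoelastic model with a smooth potential is shown in \cite{LRR24}. The scalar equation with a prescribed force is treated in \cite{AK19,KN19}. For the $p$-Laplacian, uniqueness is stated as open in \cite{KN19} already in this scalar case. The difficulty is that both standard estimates fail. Testing the difference of two inclusions with $z_1-z_2$ leaves the multiplier of the constraint $\partial_tz\le0$ uncontrolled. Testing with $\partial_t(z_1-z_2)$ is incompatible with the nonlinearity of $\Delta_p$ and with the constraint $z\ge0$.

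The main aim of this work is to decide whether the weak solutions of \cite{HK11} are unique. Theorem \ref{thm:unique} shows that they are, and that the system is globally well-posed, if the boundary and the load are smooth and the Dirichlet and Neumann parts of the boundary are separated. No smallness is required, the degradation function need not be convex, and the solutions need no regularity beyond that in the definition. Theorem \ref{thm:non} shows that a geometric hypothesis is necessary. At a sharp notch, the same constitutive assumptions allow damage to start spontaneously, at a time which the data do not determine.

We estimate $z_1-z_2$ in the maximum norm. The central step is a comparison principle for \eqref{flow}, Theorem \ref{thm:comp}. Weak solutions are not known to satisfy \eqref{flow} pointwise, and the set on which the damage is active has no known regularity. We therefore localize the energy inequality of one solution to the region where it lies below a frozen time slice of the other, and we integrate over all slices and all heights. The strain does not depend Lipschitz continuously on $z$ in the maximum norm, but the loss is only logarithmic. An Osgood argument, as in Yudovich's theorem for the Euler equations \cite{Yud63}, then closes the estimate.

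Several ingredients have well-known ancestors. We double the time variable as in \cite{Kru70}, with the quadratic penalization of \cite{CIL92}. Comparison principles for viscosity solutions of doubly nonlinear inclusions are proved in \cite{CD20}, and ordered pairs of variational solutions are constructed in \cite{Mel16}; neither result applies to arbitrary weak solutions in the sense of \cite{HK11}. Deriving a lower energy estimate from a one-sided stability condition is familiar from \cite{DFT05,KN19}. Local information is extracted from a global energy inequality in \cite{FKP23} for a droplet model. Our counterexample is related in spirit to the ill-posedness of the heat equation with a singular potential \cite{BG84}.

Section \ref{sec:model} recalls the model, and Section \ref{sec:ass} lists the assumptions. The weak formulation and the main results are given in Section \ref{sec:weak}. Section \ref{sec:proof} contains the proofs.

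\section{Model}\label{sec:model}

The body occupies a bounded Lipschitz domain $\Omega\subseteq\R^n$, $n\in\{2,3\}$. The unknowns are the displacement $u$, the concentration difference $c$ and the damage variable $z\in[0,1]$, where $z=1$ means sound material. We write $e(u)$ for the symmetric part of $\nabla u$.

\subsection{Energies and evolutionary equations}

The free energy is
\begin{gather*}
\mathcal E(u,c,z)=\int_\Omega\frac12|\nabla c|^2+\frac1p|\nabla z|^p+\Wch(c)+\Wel(e(u),c,z)\dd x,\\
\Wel(e,c,z)=\frac12\,\C(z)\big(e-e^*(c)\big):\big(e-e^*(c)\big).
\end{gather*}
This includes the model case of \cite{HK11}, in which $\C(z)=(\eta+\Phi(z))\C_0$ with a degradation function $\Phi$ and the eigenstrain $e^*$ is linear. With the stress $\sigma=\partial_e\Wel$ and constants $\alpha,\beta>0$, the system in $\Omega_T=(0,T)\times\Omega$ reads
\begin{align*}
&\partial_tc=\Delta\mu,\qquad\mu=-\Delta c+\Wch'(c)+\partial_c\Wel(e(u),c,z),\\
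&\operatorname{div}\sigma=0,\\
&\text{inclusion \eqref{flow} with }f=\partial_z\Wel(e(u),c,z)-\alpha.
\end{align*}
We prescribe $c(0)=c^0$, $z(0)=z^0$ and $u=b$ on $\Gamma\subseteq\partial\Omega$. The rest of the boundary is traction-free, and $c$, $\mu$, $z$ satisfy homogeneous Neumann conditions.

\section{Assumptions and Notation}\label{sec:ass}

Throughout, $p>n$ and the following conditions hold.
\begin{enumerate}
\item[(A1)] $\C$ is a $C^{1,1}$ map from $[0,1]$ to the symmetric linear operators on $\R^{n\times n}_{\rm sym}$, and $\C(z)e:e\ge\eta_0|e|^2$ with $\eta_0>0$.
\item[(A2)] $e^*\in C^1(\R;\R^{n\times n}_{\rm sym})$ has a bounded, Lipschitz continuous derivative.
\item[(A3)] $\Wch\in C^2(\R;\R_+)$ and $|\Wch'(c)|+|\Wch''(c)|\le C(1+|c|^3)$.
\item[(A4)] $\Gamma$ is measurable with $\mathcal H^{n-1}(\Gamma)>0$, and $b\in W^{1,1}(0,T;W^{1,\infty}(\Omega;\R^n))$. The initial data satisfy $c^0\in H^1(\Omega)$, $z^0\in W^{1,p}(\Omega)$ and $0\le z^0\le1$.
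\end{enumerate}
These imply the hypotheses of \cite{HK11}. For uniqueness we add a regularity condition.
\begin{enumerate}
\item[(R)] $\partial\Omega$ is of class $C^2$, $\Gamma$ is a union of connected components of $\partial\Omega$ (for instance $\Gamma=\partial\Omega$), and $b\in L^\infty(0,T;C^{1,\gamma}(\Om;\R^n))$ for some $\gamma>0$.
\end{enumerate}
We always take $0<\gamma<\min\{\frac14,1-\frac np\}$, so that $W^{1,p}(\Omega)$ embeds compactly into $C^\gamma(\Om)$. In particular, every $z\in L^\infty(0,T;W^{1,p}(\Omega))\cap H^1(0,T;L^2(\Omega))$ is continuous on $[0,T]\times\Om$ and weakly continuous with values in $W^{1,p}(\Omega)$.

The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and $[\cdot]_\gamma$ is the H\"older seminorm. The cones of non-negative and non-positive functions in $W^{1,p}(\Omega)$ are $W^{1,p}_\pm$, and $H^1_\Gamma$ consists of the $H^1$ vector fields vanishing on $\Gamma$. We set $y^+=\max\{y,0\}$ and
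\[
G(z)=\frac1p\int_\Omega|\nabla z|^p\dd x,\qquad \mathcal A(\xi)=|\xi|^{p-2}\xi,\qquad\omega(y)=y\big(1+(\log\tfrac1y)^+\big).
\]
The function $\omega$ is increasing on $(0,\infty)$. A function of time is \emph{essentially non-increasing} if it agrees a.e.\ with a non-increasing function, that is, if its distributional derivative is non-positive.

\section{Weak formulation and uniqueness theorems}\label{sec:weak}

\begin{definition}[Weak solution, \cite{HK11}]\label{def:weak}
A triple $q=(u,c,z)$ with
\begin{gather*}
u-b\in L^\infty(0,T;H^1_\Gamma),\qquad c\in L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*),\\
z\in L^\infty(0,T;W^{1,p}(\Omega))\cap H^1(0,T;L^2(\Omega)),
\end{gather*}
$c(0)=c^0$, $z(0)=z^0$, $z\ge0$ and $\partial_tz\le0$ is a weak solution if there are $\mu\in L^2(0,T;H^1(\Omega))$ and $r\in L^1(\Omega_T)$ such that the following holds with $f=\partial_z\Wel-\alpha$.
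\begin{enumerate}
\item[(i)] For a.e.\ $t$ and all $\zeta\in H^1(\Omega)$,
\[
\langle\partial_tc,\zeta\rangle=-\int_\Omega\nabla\mu\cdot\nabla\zeta\dd x,\qquad\int_\Omega\mu\zeta\dd x=\int_\Omega\nabla c\cdot\nabla\zeta+(\Wch'(c)+\partial_c\Wel)\zeta\dd x.
\]
\item[(ii)] For a.e.\ $t$ and all $\zeta\in H^1_\Gamma$, $\int_\Omega\sigma:e(\zeta)\dd x=0$.
\item[(iii)] For all $\zeta\in L^p(0,T;W^{1,p}_-)\cap L^\infty(\Omega_T)$,
\[
\int_{\Omega_T}\mathcal A(\nabla z)\cdot\nabla\zeta+(\beta\partial_tz+f+r)\zeta\dd x\dd t\ge0,
\]
and $\int_\Omega r(t)(\zeta-z(t))\dd x\le0$ for all $\zeta\in W^{1,p}_+$ and a.e.\ $t$.
\item[(iv)] For a.e.\ $0\le t_1\le t_2\le T$,
\[
\mathcal E(q(t_2))+\int_{t_1}^{t_2}\!\!\int_\Omega-\alpha\partial_tz+\beta|\partial_tz|^2+|\nabla\mu|^2\dd x\dd t\le\mathcal E(q(t_1))+\int_{t_1}^{t_2}\!\!\int_\Omega\sigma:e(\partial_tb)\dd x\dd t.
\]
\end{enumerate}
\end{definition}

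\begin{theorem}[Existence theorem, \cite{HK11}]
Under {\rm(A1)--(A4)} there is a weak solution.
\end{theorem}

\subsection{Regular bodies}

\begin{theorem}[Uniqueness and stability]\label{thm:unique}
Assume {\rm(A1)--(A4)} and {\rm(R)}. Then there is exactly one weak solution.

Moreover, let $(u_i,c_i,z_i)$, $i=1,2$, be the weak solutions for two such sets of data $(c_i^0,z_i^0,b_i)$. Let $K$ bound the norms of $c_i$ in $L^\infty(0,T;H^1)$, of $z_i$ in $L^\infty(0,T;W^{1,p})$ and of $b_i$ in $L^\infty(0,T;C^{1,\gamma})$, and put
\[
d=\|z_1^0-z_2^0\|_\infty+\|c_1^0-c_2^0\|_{H^1}+\|b_1-b_2\|_{L^\infty(0,T;W^{1,\infty})}.
\]
There are $C,\theta>0$, depending on the data and the solutions only through $K$, such that for all $t\in(0,T]$
\[
\|z_1(t)-z_2(t)\|_\infty+t^{3/16}\big(\|c_1(t)-c_2(t)\|_\infty+\|u_1(t)-u_2(t)\|_{W^{1,\infty}}\big)\le Cd^{\theta}.
\]
\end{theorem}

In particular, the regularized solutions constructed in \cite{HK11} converge without passing to a subsequence.

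\subsection{Notched bodies}

\begin{theorem}[Non-uniqueness]\label{thm:non}
Let $n=3$, $p>3$ and $\alpha,\beta,\eta,T>0$. Let $\Wch=(1-c^2)^2$, $e^*=0$ and $\C(z)=(\eta+\Phi(z))\C_0$, where $\C_0$ is isotropic and positive definite and
\[
\Phi\in C^2([0,1];\R_+),\qquad\Phi'(1)=0,\qquad\Phi''(1)<0.
\]
Then there are a Lipschitz domain $\Omega$, a set $\Gamma$ and a time-independent load $b$ as in {\rm(A4)} with the following property. The problem with $c^0=z^0=1$ has a weak solution with $z\equiv1$. For every $s<T$ close to $T$, it also has a weak solution with $z(t)\equiv1$ for $t\le s$ and $z(t)\not\equiv1$ for $t>s$.
\end{theorem}

The functions $\Phi=4z^3-3z^4$ of \cite{KKL01} and $\Phi=3z^2-2z^3$ of \cite{Bor16} are admissible. These materials satisfy (A1)--(A3), so (R) cannot be omitted from Theorem \ref{thm:unique}.

\begin{remark}
Two questions remain open. First, we do not know whether uniqueness can fail at a notch when $\Phi$ is convex. Second, we do not obtain unconditional uniqueness for $1<p\le n$. The proof of Theorem \ref{thm:unique} uses $p>n$ only to bound $z$ in $L^\infty(0,T;C^\gamma(\Om))$. For $1<p\le n$ the same proof, with continuous test functions, gives uniqueness among the weak solutions that have this regularity.
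\end{remark}

\section{Proof of the theorems}\label{sec:proof}

\subsection{Preliminaries}

In this subsection we assume (R). Let $\mathbb A\in C^\gamma(\Om)$ be a symmetric elasticity tensor with $\mathbb Ae:e\ge\eta_0|e|^2$. For $F\in C^\gamma(\Om;\R^{n\times n}_{\rm sym})$, let $v\in H^1_\Gamma$ solve
\begin{equation}\label{lin}
\int_\Omega\mathbb Ae(v):e(\zeta)\dd x=\int_\Omega F:e(\zeta)\dd x\qquad\text{for all }\zeta\in H^1_\Gamma.
\end{equation}
We use Korn's inequality and the classical Schauder estimates for the displacement and traction problems (see \cite{ADN64}, and \cite[Chapter 5]{GM12} for the divergence form). They state that
\begin{gather}
\|v\|_{H^1}\le C\|F\|_2,\qquad\|v\|_{C^{1,\gamma}}\le C\|F\|_{C^\gamma},\label{schauder}\\
|\nabla v(x_0)|\le C\Big(R^{-n/2}\|\nabla v\|_2+\sup_{\Omega\cap B_R(x_0)}|F|+R^\gamma[F]_{\gamma,\Omega\cap B_R(x_0)}\Big)\label{local}
\end{gather}
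for $x_0\in\Om$ and $0<R\le1$. Here $C$ depends only on $\Omega$, $\Gamma$, $\gamma$, $\eta_0$ and $\|\mathbb A\|_{C^\gamma}$.

\begin{lemma}[Logarithmic estimate]\label{lem:log}
If $\|F\|_\infty\le\Lambda y$ and $[F]_\gamma\le\Lambda$ with $\Lambda,y>0$, then $\|v\|_{W^{1,\infty}}\le C\Lambda\,\omega(y)$.
\end{lemma}

\begin{proof}
Fix $x_0\in\Om$ and a cut-off function $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Put $\chi_j=\chi(2^j(\cdot-x_0))$ for $j\ge0$ and $\chi_{-1}=1$. Let $J\ge0$ be the smallest integer with $2^{-J\gamma}\le y$, and split
\[
F=\sum_{j=0}^J(\chi_{j-1}-\chi_j)F+\chi_JF.
\]
The $j$-th term of the sum vanishes on $B_{2^{-j}}(x_0)$, and its $L^2$-norm is at most $C2^{-jn/2}\Lambda y$. By \eqref{schauder} and \eqref{local} with $R=2^{-j}$, it contributes at most $C\Lambda y$ to $|\nabla v(x_0)|$. The term $\chi_JF$ equals $F$ on $B_{2^{-J}}(x_0)$, and in the same way it contributes at most $C\Lambda(y+2^{-J\gamma})$. Hence $|\nabla v(x_0)|\le C\Lambda(J+1)y\le C\Lambda\omega(y)$. The bound for $v$ itself follows from this and \eqref{schauder}.
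\end{proof}

Let $N=-\Delta$ be the Neumann Laplacian on $L^2(\Omega)$. Since $D(N)\subseteq H^2(\Omega)$, interpolation gives $D((1+N)^{7/8})\subseteq H^{7/4}(\Omega)\subseteq C^\gamma(\Om)$. By the spectral theorem,
\begin{equation}\label{semigroup}
\|\mathrm e^{-tN^2}h\|_{C^\gamma}\le Ct^{-3/16}\|h\|_{H^1},\qquad\|N\mathrm e^{-tN^2}h\|_{C^\gamma}\le Ct^{-15/16}\|h\|_2\qquad(0<t\le T).
\end{equation}

\begin{lemma}[Regularity of weak solutions]\label{lem:reg}
For every weak solution, $c$ and $\nabla u$ are continuous on $(0,T]\times\Om$. With $K$ as in Theorem \ref{thm:unique},
\begin{equation}\label{reg}
\|u(t)\|_{H^1}\le C(K),\qquad\|c(t)\|_{C^\gamma}+\|u(t)\|_{C^{1,\gamma}}\le C(K)\,t^{-3/16}.
\end{equation}
Moreover, with $g=\Wch'(c)+\partial_c\Wel$,
\begin{equation}\label{duhamel}
c(t)=\mathrm e^{-tN^2}c^0-\int_0^tN\mathrm e^{-(t-s)N^2}g(s)\dd s.
\end{equation}
\end{lemma}

\begin{proof}
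The function $v=u-b$ solves \eqref{lin} with $\mathbb A=\C(z)$ and $F=\C(z)(e^*(c)-e(b))$. After a modification of $u$ on a null set, this holds for every $t$. The first bound in \eqref{reg} follows from Korn's inequality. By (A2), (A3) and $H^1\subseteq L^6$, the function $g$ is then bounded in $L^\infty(0,T;L^2(\Omega))$. Testing (i) with the eigenfunctions of $N$ gives \eqref{duhamel}. The second bound in \eqref{reg} follows from \eqref{semigroup} for $c$, and then from \eqref{schauder} for $u$.

The function $c$ is continuous with values in $H^1(\Omega)^*$ and locally bounded in $C^\gamma$ on $(0,T]$. Hence it is continuous on $(0,T]\times\Om$. So $\mathbb A$ and $F$ are continuous in $t>0$ in the maximum norm, and $u\in C((0,T];H^1)$. Together with \eqref{reg}, this gives $u\in C((0,T];C^1(\Om))$.
\end{proof}

\subsection{A comparison principle}

Here $\Omega$ only needs to be a Lipschitz domain. Let $I=[t_0,T]$.

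\begin{definition}\label{def:sub}
Let $f\in C(I\times\Om)$, and let $z\in L^\infty(I;W^{1,p}(\Omega))\cap H^1(I;L^2(\Omega))$ satisfy $0\le z\le1$ and $\partial_tz\le0$. We call $z$ a \emph{subsolution} of \eqref{flow} with force $f$ if, for a.e.\ $t\in I$,
\begin{equation}\label{sub}
\int_\Omega\mathcal A(\nabla z(t))\cdot\nabla\varphi+(\beta\partial_tz(t)+f(t))\varphi\dd x\le0\quad\text{for all }\varphi\in W^{1,p}_+\text{ vanishing on }\{z(t)=0\}.
\end{equation}
We call $z$ a \emph{solution} if, in addition,
\begin{equation}\label{energy}
\tau\mapsto G(z(\tau))+\int_{t_0}^\tau\!\!\int_\Omega(\beta\partial_tz+f)\,\partial_tz\dd x\dd t\quad\text{is essentially non-increasing.}
\end{equation}
\end{definition}

The global inequality \eqref{energy} can be localized below any time-independent function.

\begin{lemma}[Localized energy inequality]\label{lem:loc}
Let $z$ be a solution with force $f$. Let $k\in W^{1,p}(\Omega)$ satisfy $k\le z(t')$ for some $t'>t_0$. Then for every $\tau\in I$
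\begin{equation}\label{loc}
G(\min\{z(\tau),k\})+\int_{t_0}^\tau\!\!\int_{\{z(t)<k\}}(\beta\partial_tz+f)\,\partial_tz\dd x\dd t\le G(k).
\end{equation}
\end{lemma}

\begin{proof}
Put $m=\max\{z,k\}$. For $h>0$, the function $\varphi=m(t)-m(t+h)\ge0$ vanishes on $\{z(t)=0\}$ and on $\{z(t)\le k\}$. Thus $\nabla\varphi=0$ a.e.\ on $\{z(t)\le k\}$, while $\nabla m(t)=\nabla z(t)$ a.e.\ on the complement. Convexity of $G$ and \eqref{sub} give, for a.e.\ $t$,
\[
G(m(t+h))-G(m(t))\ge-\int_\Omega\mathcal A(\nabla z(t))\cdot\nabla\varphi\dd x\ge-\int_\Omega(\beta\partial_tz(t)+f(t))\big(m(t+h)-m(t)\big)\dd x.
\]
We divide by $h$, integrate against a non-negative test function in time, and let $h\searrow0$. Since $\partial_tm=\mathbf 1_{\{z>k\}}\partial_tz\in L^2$, we obtain in the sense of distributions
\[
\frac{\mathrm d}{\mathrm dt}G(m)+\int_{\{z>k\}}(\beta\partial_tz+f)\,\partial_tz\dd x\ge0.
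\]
We subtract this from the derivative of \eqref{energy}. We use that $G(m)+G(\min\{z,k\})=G(z)+G(k)$ and that $\partial_tz=0$ a.e.\ on $\{z=k\}$. It follows that the left hand side of \eqref{loc} is essentially non-increasing in $\tau$. It equals $G(k)$ on $[t_0,t']$, because $z\ge k$ there. So \eqref{loc} holds for a.e.\ $\tau$, and for all $\tau$ by weak lower semicontinuity.
\end{proof}

\begin{theorem}[Comparison principle]\label{thm:comp}
Let $z$ be a solution with force $f$, and let $v$ be a subsolution with force $\tilde f$. Then for all $t_1\in I$
\[
\|(v(t_1)-z(t_1))^+\|_\infty\le\|(v(t_0)-z(t_0))^+\|_\infty+\frac1\beta\int_{t_0}^{t_1}\|(f(t)-\tilde f(t))^+\|_\infty\dd t.
\]
\end{theorem}

\begin{proof}
We proceed in four steps.

\smallskip\noindent(i) \emph{A strict subsolution.} Fix $\varepsilon>0$ and set
\[
V(s)=v(s)-\|(v(t_0)-z(t_0))^+\|_\infty-\frac1\beta\int_{t_0}^s\|(f-\tilde f)^+\|_\infty\dd t-\varepsilon(1+s-t_0).
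\]
Then $V\le v$, $\nabla V=\nabla v$ and
\begin{equation}\label{strict}
V(t_0)\le z(t_0)-\varepsilon,\qquad\partial_sV\le-\varepsilon,\qquad\beta\partial_sV+f+\beta\varepsilon\le\beta\partial_sv+\tilde f.
\end{equation}
It suffices to prove $V\le z$ and then to let $\varepsilon\searrow0$. Suppose that $V>z$ at some point.

\smallskip\noindent(ii) \emph{Doubling of time.} Choose $\delta>0$ so small that
\begin{equation}\label{cont}
\|f(s)-f(t)\|_\infty\le\frac{\beta\varepsilon}2\quad\text{and}\quad\|z(s)-z(t)\|_\infty\le\frac\varepsilon2\qquad\text{whenever }|s-t|\le\sqrt{2\delta}.
\end{equation}
Define
\[
P(s,t)=\frac{((t-s)^+)^2}{2\delta},\qquad M=\max_{I\times I\times\Om}\big(V(s,x)-z(t,x)-P(s,t)\big)>0.
\]
Fix $0<\kappa<\min\{M,\varepsilon\sqrt{2\delta},\varepsilon^2\delta\}$ and put
\[
\Psi(s,t,x)=\big(V(s,x)-z(t,x)-P(s,t)-M+\kappa\big)^+.
\]
The function $\Psi$ is continuous, and its maximum is $\kappa$.

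We claim that $|s-t|\le\sqrt{2\delta}$ on $\{\Psi>0\}$. For $t\ge s$ this follows from $P<V-z\le1$. For $t<s$ we have
\[
M-\kappa<V(s,x)-z(t,x)\le V(t,x)-z(t,x)-\varepsilon(s-t)\le M-\varepsilon(s-t),
\]
so that $s-t<\kappa/\varepsilon<\sqrt{2\delta}$. Next, \eqref{strict} and \eqref{cont} give
\begin{equation}\label{start}
V(s)\le V(t_0)\le z(t)-\varepsilon/2\qquad\text{for all }s\in I\text{ and }t\le t_0+\sqrt{2\delta}.
\end{equation}
Together with the claim, this shows that $\Psi=0$ if $s=t_0$ or $t=t_0$.

\smallskip\noindent(iii) \emph{Integration over slices and heights.} Write $a=-\partial_tz\ge0$. Fix a time $s$ at which \eqref{sub} holds for $v$, a number $y>M-\kappa$, and $\tau\in I$. Put $k=V(s)-y$. By \eqref{start}, Lemma \ref{lem:loc} applies to $k$, and
\[
\varphi:=(k-z(\tau))^+=\int_{t_0}^\tau\mathbf 1_{\{z(t)<k\}}\,a(t)\dd t.
\]
Since $k<v(s)$ and $z\ge0$, the function $\varphi$ vanishes on $\{v(s)=0\}$. We have $\min\{z(\tau),k\}=k-\varphi$. Convexity of $G$, inequality \eqref{sub} for $v$, and \eqref{strict} yield
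\[
G(k-\varphi)-G(k)\ge-\int_\Omega\mathcal A(\nabla v(s))\cdot\nabla\varphi\dd x\ge\int_\Omega\big(\beta\partial_sV(s)+f(s)+\beta\varepsilon\big)\varphi\dd x.
\]
Combining this with \eqref{loc}, we get
\[
\int_{t_0}^\tau\!\!\int_\Omega\mathbf 1_{\{y<V(s)-z(t)\}}\,a(t)\,\big[\beta a(t)+\beta\partial_sV(s)+f(s)-f(t)+\beta\varepsilon\big]\dd x\dd t\le0.
\]
Now take $\tau=\min\{T,\,s+\sqrt{2\delta(y-M+\kappa)}\}$. The time integral then extends over those $t\in I$ for which $y>P(s,t)+M-\kappa$. We integrate over $y\in(M-\kappa,\infty)$ and $s\in I$. For fixed $(s,t,x)$, the set of $y$ that contribute is an interval of length $\Psi(s,t,x)$. On $\{\Psi>0\}$ we may use \eqref{cont}. After division by $\beta$ we arrive at
\begin{equation}\label{key}
\int_\Omega\int_I\int_I\Psi\,a(t)\Big[a(t)+\partial_sV(s)+\frac\varepsilon2\Big]\dd s\dd t\dd x\le0.
\end{equation}

\smallskip\noindent(iv) \emph{Conclusion.} For a.e.\ $x$, the functions $V(\cdot,x)$ and $z(\cdot,x)$ belong to $H^1(I)$. Since $\partial_sP=-\partial_tP$,
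\[
\partial_s\frac{\Psi^2}2=\Psi\,(\partial_sV+\partial_tP),\qquad\partial_t\frac{\Psi^2}2=\Psi\,(a-\partial_tP).
\]
We split the bracket in \eqref{key} as $(\partial_sV+\partial_tP)+(a-\partial_tP)+\varepsilon/2$ and integrate each part over $I\times I$. Recall that $\Psi$ vanishes for $s=t_0$ and for $t=t_0$. As $a$ does not depend on $s$,
\[
\iint\Psi a\,(\partial_sV+\partial_tP)=\frac12\int_Ia(t)\,\Psi(T,t,x)^2\dd t\ge0.
\]
Using $(a-\partial_tP)^2\ge0$, $\partial_tP\ge0$ and $\partial_t^2P\le1/\delta$, we find
\[
\iint\Psi a\,(a-\partial_tP)\ge\iint\partial_tP\,\partial_t\frac{\Psi^2}2\ge-\frac1{2\delta}\iint\Psi^2.
\]
Finally, \eqref{strict} gives
\[
\iint\Psi a=\iint(\partial_s+\partial_t)\frac{\Psi^2}2-\iint\Psi\,\partial_sV\ge\varepsilon\iint\Psi.
\]
Therefore \eqref{key} implies $\int_\Omega\iint\Psi\,(\varepsilon^2-\Psi/\delta)\le0$. Since $0\le\Psi\le\kappa<\varepsilon^2\delta$, it follows that $\Psi\equiv0$. This contradicts $\max\Psi=\kappa$.
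\end{proof}

\subsection{Regular case}

We assume (R) again. To apply Theorem \ref{thm:comp}, we have to extract \eqref{energy} from the inequality for the total energy.

\begin{lemma}\label{lem:sol}
Let $(u,c,z)$ be a weak solution and $0<t_0<T$. Then $z$ is a solution on $[t_0,T]$ in the sense of Definition \ref{def:sub}, with force $f=\partial_z\Wel(e(u),c,z)-\alpha$.
\end{lemma}

\begin{proof}
The force is continuous by Lemma \ref{lem:reg}. The condition on $r$ in (iii) gives $r\le0$ and $rz=0$ a.e. We localize (iii) in time, using a countable dense subset of $W^{1,p}_+$, and obtain \eqref{sub}.

Put $W=\Wch+\Wel$ and $\mathcal F(t)=\int_\Omega\frac12|\nabla c|^2+W(e(u),c,z)\dd x$. On $[t_0,T]\times\Om$ the arguments of $W$ stay in a bounded set. On such a set $W$ is $C^{1,1}$, and it is uniformly convex in $e$. Hence, by Young's inequality,
\[
W(e',c',z')-W(e,c,z)\ge DW(e,c,z)\cdot(e'-e,c'-c,z'-z)-C\big(|c'-c|^2+|z'-z|^2\big).
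\]
Write $\delta_hc=c(t+h)-c(t)$, and likewise for the other functions. We test (i) with $\delta_hc$ and (ii) with $\delta_hu-\delta_hb$. We also use $C\|\delta_hc\|_2^2\le\frac12\|\nabla\delta_hc\|_2^2+C'\|\delta_hc\|_{(H^1)^*}^2$. For a.e.\ $t$ this gives
\[
\delta_h\mathcal F\ge\int_\Omega\mu\,\delta_hc+\sigma:e(\delta_hb)+\partial_z\Wel\,\delta_hz\dd x-C'\|\delta_hc\|^2_{(H^1)^*}-C\|\delta_hz\|_2^2.
\]
The time integrals of the last two terms are $O(h^2)$. We divide by $h$, let $h\searrow0$, and use $\langle\partial_tc,\mu\rangle=-\|\nabla\mu\|_2^2$. In the sense of distributions on $(t_0,T)$ we obtain
\[
\frac{\mathrm d\mathcal F}{\mathrm dt}\ge\int_\Omega-|\nabla\mu|^2+\sigma:e(\partial_tb)+\partial_z\Wel\,\partial_tz\dd x.
\]
On the other hand, (iv) says that
\[
\frac{\mathrm d}{\mathrm dt}\big(\mathcal F+G(z)\big)\le\int_\Omega\alpha\partial_tz-\beta|\partial_tz|^2-|\nabla\mu|^2+\sigma:e(\partial_tb)\dd x.
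\]
Subtracting gives \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
It suffices to prove the stability estimate for two arbitrary weak solutions. If $d=0$, we replace $d$ by an arbitrary positive number and let it tend to zero at the end. A bar denotes a difference, for example $\bar z=z_1-z_2$. We put
\[
Y(t)=d+\max_{0\le s\le t}\|\bar z(s)\|_\infty,\qquad E_i=e(u_i)-e^*(c_i).
\]
The function $\bar u-\bar b$ solves \eqref{lin} with $\mathbb A=\C(z_1)$ and
\[
F=\C(z_1)\big(e^*(c_1)-e^*(c_2)-e(\bar b)\big)-\big(\C(z_1)-\C(z_2)\big)E_2.
\]

\smallskip\noindent(i) \emph{The concentration.} Since $\|E_2\|_2\le C$, Korn's inequality gives $\|\bar E\|_2\le C(\|\bar c\|_\infty+Y)$. We have $\partial_c\Wel=-\C(z)E:(e^*)'(c)$, and $\|1+|c_1|^3+|c_2|^3\|_2\le C$. Hence (A1)--(A3) imply $\|\bar g\|_2\le C(\|\bar c\|_\infty+Y)$. From \eqref{duhamel} and \eqref{semigroup},
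\[
\|\bar c(t)\|_\infty\le Ct^{-3/16}d+C\int_0^t(t-s)^{-15/16}\big(\|\bar c(s)\|_\infty+Y(s)\big)\dd s.
\]
As $Y$ is non-decreasing, the singular Gronwall lemma \cite[Lemma 7.1.1]{Hen81} yields
\begin{equation}\label{cdiff}
\|\bar c(t)\|_\infty\le Ct^{-3/16}Y(t).
\end{equation}

\smallskip\noindent(ii) \emph{The displacement.} By \eqref{reg} and \eqref{cdiff}, $\|F(t)\|_\infty\le Ct^{-3/16}Y(t)$ and $[F(t)]_\gamma\le Ct^{-3/16}$. Lemma \ref{lem:log} gives
\begin{equation}\label{udiff}
\|\bar u(t)\|_{W^{1,\infty}}\le Ct^{-3/16}\omega(Y(t)).
\end{equation}

\smallskip\noindent(iii) \emph{The damage.} The forces are $f_i=\frac12\C'(z_i)E_i:E_i-\alpha$. By \eqref{reg}, \eqref{cdiff} and \eqref{udiff},
\[
\|\bar f(t)\|_\infty\le Ct^{-3/8}\omega(Y(t)).
\]
By Lemma \ref{lem:sol} we may apply Theorem \ref{thm:comp} on $[t_0,T]$, with $z_1$ and $z_2$ in both roles. Letting $t_0\searrow0$, we obtain
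\[
Y(t)\le U(t):=2d+C\int_0^ts^{-3/8}\omega(Y(s))\dd s,\qquad\text{hence}\qquad U'\le Ct^{-3/8}\omega(U).
\]
As long as $U<1$, this means $\frac{\mathrm d}{\mathrm dt}\log(1+\log\frac1U)\ge-Ct^{-3/8}$. With $\theta_0=\exp(-\frac85CT^{5/8})$, we get $U\le\mathrm e\,(2d)^{\theta_0}$ on $[0,T]$, provided that the right hand side is smaller than $1$. For larger $d$ we simply use $Y\le d+1\le C$. In both cases $Y\le Cd^{\theta_0}$. Now \eqref{cdiff} and \eqref{udiff} prove the theorem with $\theta=\theta_0/2$.
\end{proof}

\subsection{The notched ring}

We work under the hypotheses of Theorem \ref{thm:non}. Since $p>3$, we have $p':=p/(p-1)<3/2$. We can therefore fix an angle $\Theta\in(\pi,2\pi)$ such that
\begin{equation}\label{q}
p'<q<\frac32,\qquad\text{where }\lambda:=\frac\pi{2\Theta},\quad q:=2-2\lambda.
\end{equation}
Write $x=(x',x_3)$. For a radius $L\ge2$, to be chosen below, introduce coordinates $(\rho,\vartheta)$ in the meridian planes by $(|x'|-L,x_3)=\rho(\cos\vartheta,\sin\vartheta)$. With the unit vector $\mathbf e_3$ of the axis, set
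\[
\Omega=\{0<\rho<1,\ 0<\vartheta<\Theta\},\qquad\Gamma=\partial\Omega\cap\big(\{\vartheta=0\}\cup\{\rho=1\}\big),\qquad b=\rho\sin(\lambda\vartheta)\,\mathbf e_3\times x.
\]
This is a Lipschitz ring with a circumferential notch, whose edge is the circle $\rho=0$. One face of the notch is clamped and the other is free. The load $b$ is Lipschitz continuous, and $\rho^{-q}\in L^1(\Omega)$.

The pair $c\equiv1$, $\mu\equiv0$ satisfies (i) for any $u$ and $z$, and we keep it throughout. For continuous $z$ with values in $[0,1]$, let $u[z]$ minimize the elastic energy subject to $u=b$ on $\Gamma$. We define
\[
\mathcal J(z)=\int_\Omega\Wel(e(u[z]),1,z)-\alpha z\dd x,\qquad f[z]=\frac12\Phi'(z)\,\C_0e(u[z]):e(u[z])-\alpha.
\]
By Korn's inequality, $z\mapsto u[z]$ is continuous from $C(\Om)$ to $H^1$. By minimality of $u[z]$, the functional $\mathcal J$ is therefore continuously differentiable along segments, with derivative $f[z]\in L^1(\Omega)$. Since $f[1]=-\alpha$, the stationary triple $(u[1],1,1)$ is a weak solution with $r=0$.

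\begin{lemma}[The driving force near the edge]\label{lem:force}
There are $L\ge2$, $\varepsilon_0\in(0,\frac12)$ and $\kappa_0,C>0$ with the following property. If $z,\tilde z\le1$ are axisymmetric and have distance at most $\varepsilon_0$ from $1$ in $C^\gamma(\Om)$, then
\[
f[z]\ge\kappa_0\rho^{-q}(1-z)-\alpha,\qquad|f[z]-f[\tilde z]|\le C\rho^{-q}\|z-\tilde z\|_{C^\gamma}.
\]
\end{lemma}

\begin{proof}
The elastic problem is invariant under rotations about the axis. It is also invariant under $u\mapsto-Su(S\,\cdot)$ for every reflection $S$ in a plane containing the axis. By uniqueness, $u[z]=h\,\mathbf e_3\times x$ with an axisymmetric scalar function $h$. For such a field $e(u)$ is traceless, and $\C_0e(u):e(u)=\mu_0|x'|^2|\nabla h|^2$, where $\mu_0>0$ is the shear modulus. Thus $h$ minimizes $\int m|\nabla h|^2$ over the meridian sector, where
\[
m=\frac{(\eta+\Phi(z))\,|x'|^3}{(\eta+\Phi(1))\,L^3},
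\]
subject to $h=0$ on $\vartheta=0$ and $h=\sin(\lambda\vartheta)$ on $\rho=1$.

The conformal map $\xi=\rho^\lambda\mathrm e^{\mathrm i\lambda\vartheta}$ takes the sector onto a quarter disc, and its inverse is Lipschitz continuous. We extend $m$ evenly across both axes. We extend $h$ oddly across $\xi_2=0$ and evenly across $\xi_1=0$. Then
\[
\operatorname{div}_\xi(m\nabla_\xi h)=0\ \text{ in }B_1,\qquad h=\xi_2\ \text{ on }\partial B_1.
\]
Moreover $\|m-1\|_{C^\gamma(B_1)}\le C(\varepsilon_0+1/L)$, with $C$ independent of $L$. For $L$ large and $\varepsilon_0$ small, the Schauder estimate in the disc gives
\[
\|\nabla_\xi(h-\xi_2)\|_\infty\le\frac12,\qquad\|\nabla_\xi(h-\tilde h)\|_\infty\le C\|z-\tilde z\|_{C^\gamma},
\]
where $\tilde h$ corresponds to $\tilde z$. Finally, $|\nabla h|^2=\lambda^2\rho^{-q}|\nabla_\xi h|^2$, and $\Phi'(z)\ge\frac12|\Phi''(1)|(1-z)$ for $z$ close to $1$. Both claims follow.
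\end{proof}

Next we construct a lower barrier for $1-z$ that grows out of zero. Put $\nu=(p-q)/(p-2)$. Then \eqref{q} gives $1<\nu<q$. For constants $A,\varepsilon>0$ let
\[
\ell(t)=(\varepsilon t)^{1/q},\qquad X=\big(1-(\rho/\ell)^{p'}\big)^+,\qquad\uw(t)=A\,\ell^\nu X^{p'}.
\]
Since $\nu>1$, we have $\uw(t)\to0$ in $W^{1,\infty}(\Omega)$ as $t\searrow0$.

\begin{lemma}[Barrier]\label{lem:barrier}
There are $A,\varepsilon,t_*>0$ such that, whenever $0<s<t\le\min\{2s,t_*\}$,
\[
\int_\Omega\beta\,\frac{\uw(t)-\uw(s)}{t-s}\,\varphi+\mathcal A(\nabla\uw(t))\cdot\nabla\varphi\dd x\le\int_\Omega\big(\kappa_0\ell(t)^{-q}\uw(t)-\alpha\big)\varphi\dd x
\]
for all $\varphi\in W^{1,p}_+$ vanishing on $\{\rho\ge\ell(t)\}$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(t)<1$ and $K_p=(p')^{2(p-1)}$. Using $(p'-1)(p-1)=1$ and $\nu(p-1)-p=\nu-q$, we compute
\[
\mathcal A(\nabla\uw)=-K_pA^{p-1}\ell^{\nu-q}\,X\rho\nabla\rho.
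\]
This field is Lipschitz continuous and tangential to $\partial\Omega$. It therefore suffices to prove the inequality pointwise on $\{\rho<\ell\}$. There,
\[
\Delta_p\uw=K_pA^{p-1}\ell^{\nu-q}\Big(p'-\Big(2+p'+\frac{\rho\cos\vartheta}{|x'|}\Big)X\Big)\ge K_pA^{p-1}\ell^{\nu-q}(1-5X).
\]
Choose $A$ so small that $5K_pA^{p-2}\le\kappa_010^{-3/2}$. Treating the cases $X\le\frac1{10}$ and $X>\frac1{10}$ separately, we obtain
\[
\Delta_p\uw+\kappa_0\ell^{-q}\uw\ge\tfrac12K_pA^{p-1}\ell^{\nu-q}\qquad\text{on }\{\rho<\ell\}.
\]
Moreover $0\le\partial_t\uw\le C_1\varepsilon A\ell^{\nu-q}$, with $C_1$ depending only on $p$ and $q$. Since $t\le2s$, the difference quotient is at most $2C_1\varepsilon A\ell(t)^{\nu-q}$. Choose $\varepsilon$ with $2\beta C_1\varepsilon\le\frac14K_pA^{p-2}$. Because $\nu<q$, we can then choose $t_*$ such that $\ell<1$ and $\alpha\le\frac14K_pA^{p-1}\ell^{\nu-q}$ for $t\le t_*$.
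\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
We construct a solution with $1-z\ge\uw$ by time discretization.

\smallskip\noindent(i) \emph{The scheme.} Fix an integer $N_0>\kappa_0/(\beta\varepsilon)$. For a small step size $\tau>0$, put $s_m=(N_0+m)\tau$ and $z_\tau^0=1-\uw(s_0)$. By the direct method, there is a minimizer $z_\tau^m$ of
\[
G(z)+\mathcal J(z)+\frac\beta{2\tau}\|z-z_\tau^{m-1}\|_2^2
\]
among all axisymmetric $z\in W^{1,p}(\Omega)$ with $0\le z\le z_\tau^{m-1}$. Write $D^m=z_\tau^m-z_\tau^{m-1}\le0$. Comparison with $z_\tau^{m-1}$ gives
\[
\|z_\tau^m\|_{W^{1,p}}+\sum_j\tau^{-1}\|D^j\|_2^2\le C.
\]
By the compact embedding into $C^\gamma(\Om)$ and Ehrling's lemma, there is a modulus of continuity $\varpi$, independent of $\tau$, with
\begin{equation}\label{equi}
\|z_\tau^m-z_\tau^j\|_{C^\gamma}\le\varpi(|m-j|\tau).
\end{equation}
After decreasing $t_*$, we thus have $\|z_\tau^m-1\|_{C^\gamma}\le\varepsilon_0$ whenever $s_m\le t_*$. From now on we consider only such $m$. The constraint $z\ge0$ is then inactive, and
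\begin{equation}\label{EL}
\int_\Omega\mathcal A(\nabla z_\tau^m)\cdot\nabla(\zeta-z_\tau^m)+\Big(\frac\beta\tau D^m+f[z_\tau^m]\Big)(\zeta-z_\tau^m)\dd x\ge0
\end{equation}
for all $\zeta\in W^{1,p}(\Omega)$ with $\zeta\le z_\tau^{m-1}$. Indeed, this holds for axisymmetric $\zeta$ by minimality, and for general $\zeta$ by averaging over rotations.

\smallskip\noindent(ii) \emph{The barrier is preserved.} Put $w^m=1-z_\tau^m\ge0$. We claim that $w^m\ge\uw(s_m)$. This holds for $m=0$; assume it for $m-1$. The function $\varphi=(\uw(s_m)-w^m)^+$ vanishes on $\{\rho\ge\ell(s_m)\}$. Taking $\zeta=z_\tau^m-\varphi$ in \eqref{EL} and using Lemma \ref{lem:force}, we get
\[
\int_\Omega\beta\,\frac{w^m-w^{m-1}}\tau\,\varphi+\mathcal A(\nabla w^m)\cdot\nabla\varphi\dd x\ge\int_\Omega\big(\kappa_0\ell(s_m)^{-q}w^m-\alpha\big)\varphi\dd x.
\]
We subtract this from the inequality of Lemma \ref{lem:barrier} with $s=s_{m-1}$ and $t=s_m$. Monotonicity of $\mathcal A$ and the induction hypothesis give
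\[
\frac\beta\tau\|\varphi\|_2^2\le\frac{\kappa_0}{\varepsilon s_m}\|\varphi\|_2^2.
\]
By the choice of $N_0$, this forces $\varphi=0$.

\smallskip\noindent(iii) \emph{The energy inequality.} By Lemma \ref{lem:force} and \eqref{equi},
\[
\mathcal J(z_\tau^m)-\mathcal J(z_\tau^{m-1})\le\int_\Omega f[z_\tau^m]D^m\dd x+C\varpi(\tau)\int_\Omega\rho^{-q}|D^m|\dd x.
\]
We combine this with \eqref{EL} for $\zeta=z_\tau^{m-1}$ and with the convexity of $G$, and sum over the time steps. Monotonicity in time gives $\sum_m|D^m|\le1$ pointwise. Hence, for $j<m$,
\begin{equation}\label{DEI}
(G+\mathcal J)(z_\tau^m)+\frac\beta\tau\sum_{i=j+1}^m\|D^i\|_2^2\le(G+\mathcal J)(z_\tau^j)+C\varpi(\tau)\int_\Omega\rho^{-q}\dd x.
\end{equation}

\smallskip\noindent(iv) \emph{Passage to the limit.} Let $T_*=t_*/2$. Let $z_\tau(t)=z_\tau^m$ for $t\in((m-1)\tau,m\tau]$, and let $\hat z_\tau$ be the piecewise linear interpolant. By \eqref{equi}, along a subsequence $\tau\searrow0$,
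\[
z_\tau\to z\ \text{ in }L^\infty(0,T_*;C^\gamma(\Om)),\qquad\partial_t\hat z_\tau\rightharpoonup\partial_tz\ \text{ in }L^2((0,T_*)\times\Omega).
\]
Consequently $f[z_\tau]\to f[z]$ in $L^\infty(0,T_*;L^1(\Omega))$. The limit lies in $L^\infty(0,T_*;W^{1,p}(\Omega))$ and satisfies $z(0)=1$, $\partial_tz\le0$ and $\frac12\le z\le1-\uw$.

Following the compactness argument of \cite{HK11}, we test \eqref{EL} with $\zeta=z(t)-\|z_\tau(t)-z(t)\|_\infty\le z_\tau(t)$. This gives
\[
\int_0^{T_*}\!\!\int_\Omega\mathcal A(\nabla z_\tau)\cdot\nabla(z_\tau-z)\dd x\dd t\le C\sup_t\|z_\tau(t)-z(t)\|_\infty\to0.
\]
By the uniform monotonicity of $\mathcal A$, we get $z_\tau\to z$ in $L^p(0,T_*;W^{1,p}(\Omega))$. Along a further subsequence, $z_\tau(t)\to z(t)$ in $W^{1,p}(\Omega)$ for a.e.\ $t$. Taking $\zeta-z_\tau^m\le0$ arbitrary in \eqref{EL}, we obtain (iii) of Definition \ref{def:weak} with $r=0$. Note that $\mathcal E(u[z],1,z)=(G+\mathcal J)(z)+\alpha\int_\Omega z\dd x$. So \eqref{DEI} and lower semicontinuity give (iv) for a.e.\ $t_1$ and all $t_2\ge t_1$. They also give (iv) for $t_1=0$, because $z_\tau^0\to1$ in $W^{1,p}(\Omega)$. Thus $(u[z],1,z)$ is a weak solution on $[0,T_*]$.

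\smallskip\noindent(v) \emph{Delay.} For $\max\{0,T-T_*\}\le s<T$, put $z_s(t)=z((t-s)^+)$. The load does not depend on time, the state $z=1$ is stationary, and $z$ satisfies (iv) with $t_1=0$. Hence $(u[z_s],1,z_s)$ is a weak solution on $[0,T]$ with $c^0=z^0=1$. It has $z_s(t)\equiv1$ for $t\le s$. For $t>s$, on the edge of the notch,
\[
1-z_s(t)\ge A\big(\varepsilon(t-s)\big)^{\nu/q}>0.\qedhere
\]
\end{proof}

\end{document}
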